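\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}

\usepackage{booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newcommand{\kb}{k_{\mathrm B}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\As}{\mathcal A}
\newcommand{\Pc}{\mathcal P_{\rm c}}
\newcommand{\Loss}{\mathcal L}
\newcommand{\Rex}{\mathcal R}
\newcommand{\Nj}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact Charging Frontier of Interacting Active-Matter Batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An active-matter battery stores work drawn from an active bath. We determine the best charging performance of $N$ two-state cells over all interactions, arbitrarily far from equilibrium and with the cost of sustaining activity included. Power and efficiency are bounded by an explicit loop, which a battery with a flat voltage plateau reaches at constant affinity as $N\to\infty$. Near equilibrium this removes the single-cell efficiency ceiling of $1/2$. Without time-dependent control, the least loss in transferring $Q$ units of charge exceeds that under optimal control by $\frac12\kb T\ln Q+O(\kb T)$. Consequently, the largest power and efficiency approach their limits as $(\ln N/N)^{2/3}$, with exact prefactors that a critical Curie-Weiss battery attains.
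\end{abstract}

\maketitle

\textit{Introduction.---}
Self-propelled particles can turn microscopic gears and drive heat engines \cite{Bechinger2016,DiLeonardo2010,Krishnamurthy2016,Pietzonka2019}. Lin, Liu, and Ma recently proposed storing this work for later use in an active-matter battery \cite{Lin2026}. Their battery is one two-state cell charged by a constant active affinity. In linear response its efficiency stays below $1/2$, and its efficiency at maximum power (EMP) is $0.358$. They found that the housekeeping cost of the bath bends the power-efficiency curve into a loop, and they left open how much interactions or time-dependent control could improve it.

Several neighboring problems are understood. Minimal dissipation under full time-dependent control follows from thermodynamic speed limits \cite{Esposito2010,Remlein2021,Nagayama2024}. Housekeeping selects a finite optimal duration in slow driving \cite{Davis2024,Sugie2026}. Interactions and criticality can improve engines and driven protocols \cite{Campisi2016,Vroylandt2017,Rolandi2023}. Replacing a deterministic protocol by a stochastic controller costs extra dissipation \cite{Large2018,Bryant2020}, and particular Brownian computers produce an entropy logarithmic in their number of steps \cite{Norton2013,Strasberg2015}. These results do not say how well the best battery can do when it starts in equilibrium and is simply left in contact with a steady bath.

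Here we answer this question by optimizing over all interactions among $N$ cells. We obtain the exact power-efficiency frontier, the least extra loss caused by the absence of control, and the leading finite-size correction to the maximum power and efficiency. For each, a bound valid for every battery is matched by an explicit design. None relies on linear response or slow driving.

\textit{Interacting active-matter battery.---}
A configuration $x\in\{0,1\}^N$ has charge $n(x)=\sum_ix_i$. A battery is specified by a set $\Omega$ of accessible configurations and an arbitrary energy $U_x$ on $\Omega$. An edge $e=(x,y)$ joins two accessible configurations, where $y$ arises from $x$ by raising one cell. The bath supplies work $a$ per net upward flip. We keep the symmetric rate splitting of Ref.~\cite{Lin2026},
\begin{equation}
\begin{aligned}
k_{x\to y}&=k_e\,\ee^{\beta(a-U_y+U_x)/2},\\
k_{y\to x}&=k_e\,\ee^{-\beta(a-U_y+U_x)/2},
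\end{aligned}
\qquad 0\le k_e\le k .
\label{eq:rates}
\end{equation}
The gates $k_e$ are set by barriers, and $k$ corresponds to the lowest available barrier. The choice $U=En$, $k_e=k$ gives $N$ independent copies of the original cell. From now on $\beta=(\kb T)^{-1}=1$ and $k=1$. We call a battery \emph{static} if $a>0$ and all gates are constant during charging.

The battery starts in its equilibrium state $\pi_x\propto\ee^{-U_x}$ on $\Omega$. At time $t$ it stores the free energy $\As=D(p_t\Vert\pi)$, where $D$ is the Kullback-Leibler divergence. It has received the charge $Q=\av{n}_t-\av{n}_0$ and the work $W=\int a\,\dd Q$. Sustaining the bath costs a housekeeping power $h>0$ per cell. The charging power, fuel-to-storage efficiency, and total loss are
\begin{equation}
\Pc=\frac{\As}{t},\qquad
\eta=\frac{\As}{W+Nht},\qquad
\Loss=\Sigma+Nht,
\end{equation}
where $\Sigma=W-\As\ge0$ is the entropy production \cite{Seifert2012}.

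Each edge has an overpotential $f_e$ and a current $J_e$,
\begin{equation}
f_e=a-\ln\frac{p_y\pi_x}{p_x\pi_y},\qquad
J_e=\gamma_e\sinh\frac{f_e}{2},
\label{eq:edge}
\end{equation}
with $\gamma_e=2k_e\sqrt{p_xp_y}$. The master equation gives $\dot Q=\sum_eJ_e$ and $\dot\Sigma=\sum_eJ_ef_e$.

\textit{Power-efficiency frontier.---}
We first allow time-dependent gates and any affinity with $|a(t)|\le a$. Define
\begin{equation}
\psi(\mu)=\max_f\,(\mu-f)\sinh\frac f2 .
\label{eq:psi}
\end{equation}
This function is even and convex. Its unique maximizer $f=f_\mu$ satisfies
\begin{equation}
\mu=f+2\tanh\frac f2,\qquad
\psi=\frac{2\sinh^2(f/2)}{\cosh(f/2)},
\label{eq:param}
\end{equation}
and $\psi'(\mu)=\sinh(f_\mu/2)$. Every configuration has at most $N$ neighbors, so $\sum_e\gamma_e\le\sum_e(p_x+p_y)\le N$. For any real $\nu$, therefore,
\begin{align}
\dot\As-\nu\dot W
&=\sum_e\gamma_e[(1-\nu)a(t)-f_e]\sinh\frac{f_e}2\nonumber\\
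&\le N\psi[(1-\nu)a].
\label{eq:support}
\end{align}
This step is a Legendre form of the known speed limit with geometric-mean activity \cite{Nagayama2024}.

For a given run, define $f$ by $W/t=Na\sinh(f/2)$, and choose $(1-\nu)a=f+2\tanh(f/2)$. Integrating Eq.~\eqref{eq:support} gives $\Pc\le N(a-f)\sinh(f/2)$. The right side has a single maximum on $[0,a]$, so a given $\Pc>0$ confines $f$, and hence $\eta$, to an interval. Every operating point thus lies on or inside the loop
\begin{equation}
\frac{\Pc}{N}=(a-f)\sinh\frac f2,\qquad
\eta=\frac{(a-f)\sinh(f/2)}{a\sinh(f/2)+h},
\label{eq:loop}
\end{equation}
traced by $0\le f\le a$. Its largest power is $N\psi(a)$. Its largest efficiency $\eta_\infty$ is the root in $(0,1)$ of
\begin{equation}
\psi[(1-\eta_\infty)a]=\eta_\infty h .
\label{eq:etainf}
\end{equation}

In linear response, put $z=f/a$ and $\chi=2h/a^2$. The loop becomes $\Pc=\frac12Na^2z(1-z)$ and $\eta=z(1-z)/(z+\chi)$, which gives
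\begin{equation}
\eta^{\rm MP}=\frac1{2+4\chi},\qquad
\eta_\infty=\bigl(\sqrt{1+\chi}-\sqrt\chi\bigr)^2 .
\label{eq:LR}
\end{equation}
Thus $\eta_\infty\to1$ for weak housekeeping. At $\chi=10^{-2}$, for example, $\eta_\infty\simeq0.82$.

\textit{Charging on a voltage plateau.---}
A single cell falls short of Eq.~\eqref{eq:loop} because its voltage starts at zero and rises as it fills. The first charge is then transferred at a large overpotential, and the last at a small current. An attraction between cells can cancel their mixing entropy and hold the voltage constant.

To do so, we open all gates and confine $n$ between two stops, the lower one at $n_-=\lfloor(N-Q)/2\rfloor$. For a chosen profile $0<f_n<a$, we give every configuration of charge $n$ the energy
\begin{equation}
U_n=\ln\binom Nn+\sum_{j=n_-}^{n-1}(a-f_j).
\label{eq:design}
\end{equation}
The charge then performs a birth-death process with rates
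\begin{equation}
k_{n\to n+1}=b_n\ee^{f_n/2},\qquad
k_{n+1\to n}=b_n\ee^{-f_n/2},
\label{eq:BD}
\end{equation}
where $b_n=\sqrt{(N-n)(n+1)}$. In equilibrium it stays within a few units of the lower stop. Under the affinity $a$ it drifts upward at overpotential $f_n$. The flip rate of each cell remains of order $k$.

Take $f_n=f$ and a charging depth $\delta=Q/N<1$. \textit{Appendix~A} shows that, as $N\to\infty$,
\begin{equation}
\frac{\As}{N}\to(a-f)\delta,\qquad
t\to\frac{\arcsin\delta}{\sinh(f/2)} .
\label{eq:plateau}
\end{equation}
The stored and input powers therefore equal their values on the loop multiplied by $\delta/\arcsin\delta$. This factor tends to one as $\delta\to0$, and it is still $3/\pi\simeq0.95$ at $\delta=1/2$. Static batteries hence approach every point of Eq.~\eqref{eq:loop}, and the loop is the exact frontier. In the large-$N$ limit, modulating the affinity below $a$ or operating the gates gains nothing over a well-chosen interaction.

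\textit{Price of autonomous charging.---}
Control does matter at the next order. Let $\kappa(m)=2\sqrt{m(1-m)}$, and define
\begin{equation}
\mu_*(m)=\min_{f>0}\left[f+\frac{h}{\kappa(m)\sinh(f/2)}\right],
\label{eq:mustar}
\end{equation}
with minimizer $f_*(m)$. The two terms are the dissipation and the housekeeping cost per unit charge at filling $m$. Equivalently, $\kappa\,\psi(\mu_*)=h$ and $f_*=f_{\mu_*}$. Both $\mu_*$ and $f_*$ increase with $|m-\frac12|$.

With arbitrary time-dependent affinity and gates, the least loss for transferring the charge $Q=\delta N$ is
\begin{equation}
\Loss_0(Q)=N\int_{(1-\delta)/2}^{(1+\delta)/2}\mu_*(m)\,\dd m .
\label{eq:L0}
\end{equation}
Indeed, with $m=\av n/N$, the Cauchy-Schwarz inequality gives $\sum_e\gamma_e\le N\kappa(m)$. Equation~\eqref{eq:psi} then yields $\dot\Sigma+Nh\ge N\mu_*(m)\dot m$, and the centered interval minimizes the integral. Independent cells attain Eq.~\eqref{eq:L0} if they start at $m=(1-\delta)/2$ and $a(t)$ keeps their overpotential at $f_*(m)$. This is the usual type of two-level optimal protocol \cite{Esposito2010,Remlein2021}.

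Our central result is the corresponding optimum without control. Fix $a$, $h$, and $\delta_0\in(0,1)$ such that the charger can supply the optimal overpotential, $f_*[(1+\delta_0)/2]<a$. Then, for all sufficiently large $N$ and all $1\le Q\le\delta_0N$,
\begin{equation}
\boxed{\ \inf_{\rm static}\Loss=\Loss_0(Q)+\tfrac12\ln Q+O(1).\ }
\label{eq:price}
\end{equation}
The infimum runs over all $\Omega$, $U$, constant gates, and charging times that transfer the charge $Q$. The remainder is bounded in terms of $a$, $h$, and $\delta_0$ alone.

The plateau battery with $f_n=f_*[(n+1)/(N+1)]$ gives the upper bound (\textit{Appendix~A}). There the logarithm is the entropy gained as the charge spreads over about $\sqrt Q$ levels. The lower bound states that no other design avoids this cost, although a general battery has $2^N$ free energies and could use some cells as a clock or a feedback controller. The proof, given in \textit{Appendix~B}, compares the initial and final states with the time-integrated distribution $G=\int_0^tp_s\,\dd s$. A nearly optimal battery must leave its initial state within a time of order $1/N$. With constant rates, however, its distribution at the end of the run changes appreciably only over times of order $\sqrt Q/N$. The logarithm of the ratio of these times is dissipated.

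\textit{Finite-size limits and a pair-interaction realization.---}
A finite battery faces two competing losses. Deep charging uses fillings at which $\kappa(m)<1$, whereas shallow charging spreads the cost $\frac12\ln Q$ over little charge. Equation~\eqref{eq:price} fixes the balance at $Q\sim N^{2/3}(\ln N)^{1/3}$. Define
\begin{equation}
\varepsilon_N(f)=\left[\frac{\ln N}{4\sqrt2\,N\tanh(f/2)}\right]^{2/3}.
\label{eq:epsN}
\end{equation}
\textit{Appendix~C} shows that, at fixed $a$ and $h$, the suprema over all static $N$-cell batteries and charging times are
\begin{align}
\Pc^{\max}&=N\psi(a)\bigl\{1-[1+o(1)]\,\varepsilon_N(f_{\rm P})\bigr\},
\label{eq:PN}\\
\eta_{\max}&=\eta_\infty\left\{1-\frac{[1+o(1)]\,h\,\varepsilon_N(f_\eta)}{h+a\sinh(f_\eta/2)}\right\}.
\label{eq:etaN}
\end{align}
Here $f_{\rm P}$ and $f_\eta$ are the overpotentials $f_\mu$ at $\mu=a$ and $\mu=(1-\eta_\infty)a$, respectively.

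Although Eq.~\eqref{eq:design} contains interactions of all orders, pair interactions between the stops suffice to reach these limits. Consider
\begin{equation}
U_n=(a-f)\,n-\frac{2(n-N/2)^2}{N+1},
\label{eq:CW}
\end{equation}
which is a Curie-Weiss model at its critical coupling, placed in a field. Up to a constant, it has the form of Eq.~\eqref{eq:design} with
\begin{equation}
f_n=f+4u-2\operatorname{artanh}(2u)=f+O(u^3),
\end{equation}
where $u=(n+1)/(N+1)-\frac12$. For $f=f_*(\frac12)$, this differs from the optimal profile by $O(u^2)$. The bracket in Eq.~\eqref{eq:mustar} then exceeds its minimum by $O(u^4)$, which adds $O(Q^5/N^4)$ to the loss. The critical battery thus attains Eq.~\eqref{eq:price} for $Q\le N^{4/5}$. This range contains the optimal depth, so it also attains Eqs.~\eqref{eq:PN} and \eqref{eq:etaN}.

\textit{Concluding remarks.---}
We have found the charging frontier of interacting active-matter batteries and the rate at which finite static batteries can approach it. The table compares its linear-response form with the cell of Ref.~\cite{Lin2026}, taken at its most favorable splitting $E\to0$:
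\begin{center}
\begin{tabular*}{0.98\columnwidth}{@{\extracolsep{\fill}}ccc@{}}
\toprule
 & \textbf{Single cell} & \textbf{Frontier}\\
\midrule
$2\Pc^{\max}/(Na^2)$ & $0.204$ & $1/4$\\
EMP & $0.358/(1+1.76\chi)$ & $1/(2+4\chi)$\\
$\eta_{\max}$ & $<1/2$ & $(\sqrt{1+\chi}-\sqrt\chi)^2$\\
\bottomrule
\end{tabular*}
\end{center}
A static interaction reproduces the loss of optimal external control to extensive order, and the remaining difference is $\frac12\kb T\ln Q$ up to a bounded term.

The results assume single-cell flips, symmetric rate splitting, and a housekeeping power that does not depend on the battery state. The optimal designs use all-to-all coupling and stops on the charge. We have not determined the bounded term in Eq.~\eqref{eq:price}, or the best performance available with short-range interactions.

\clearpage
\onecolumngrid
\begin{center}
\textbf{End Matter}
\end{center}
\twocolumngrid

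Throughout, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $N$, $Q$, $t$, or the battery. They are uniform when the fixed parameters range over compact sets satisfying the stated conditions.

\textit{Appendix A: Performance of plateau batteries.---}
Let $1\le Q\le\delta_0N$ and $n_+=n_-+\lceil Q\rceil$. Place the upper stop at $n_{\rm top}=n_++2\lfloor\delta_1N\rfloor$, where $\delta_1>0$ is fixed and small enough that $n_{\rm top}/N$ stays away from $1$. We consider any profile $f_n$ in a fixed compact subinterval of $(0,a)$ with $|f_{n+1}-f_n|\le C/N$. All profiles in the main text qualify for small $\delta_1$. Define
\begin{equation}
\phi(n)=\sum_{j=n_-}^{n-1}f_j,\qquad
Y(n)=\sum_{j=n_-}^{n-1}\frac{N}{2b_j\sinh(f_j/2)} .
\end{equation}
Both functions have increments between $c$ and $C$, and second differences of order $1/N$.

By permutation symmetry, $p_t$ is uniform on each charge level. The equilibrium weight of level $n$ is proportional to $\ee^{\phi(n)-a(n-n_-)}$. It decays geometrically, so $n_0-n_-$ has bounded moments, where $n_s$ is the random charge at time $s$. Writing $S_t$ for the Shannon entropy of $n_t$, we obtain from $\Sigma=aQ-D(p_t\Vert\pi)$
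\begin{equation}
\Sigma=\av{\phi(n_t)-\phi(n_0)}+S_t-S_0,
\label{eq:SigmaBD}
\end{equation}
with $0\le S_0\le C$.

The function $Y/N$ serves as a clock. Between the stops, the generator $\mathsf L$ of Eq.~\eqref{eq:BD} gives
\begin{equation}
\mathsf LY=N\left[1+\frac1{\ee^{f_n}-1}-\frac1{\ee^{f_{n-1}}-1}\right]=N+O(1).
\label{eq:clock}
\end{equation}
At the lower stop $\mathsf LY\ge N$, and at the upper stop $\mathsf LY\ge-CN$. The martingale $M_s=Y(n_s)-Y(n_0)-\int_0^s\mathsf LY\,\dd s'$ has bounded jumps, which occur at a rate at most $CN$. Doob's inequality therefore gives $\av{\sup_{s\le t}M_s^2}\le CNt$.

Let $t\le t_1\equiv Y(n_++\lfloor\delta_1N\rfloor)/N$, so that $t\le C$. For $s\le t$, up to and including the first visit to the upper stop,
\begin{equation}
|Y(n_s)-Ns|\le Z\equiv Y(n_0)+2\sup_{s'\le t}|M_{s'}|+C .
\label{eq:path}
\end{equation}
The lower bound on $Y(n_s)$ follows from $\mathsf LY\ge N-C$. The upper bound is trivial at the lower stop. Elsewhere it follows by integrating Eq.~\eqref{eq:clock} from the last exit from that stop, where $Y\le C$, or from time zero if there was no visit.

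We have $\av{Z^2}\le C(1+Nt)$. Reaching the upper stop by time $t$ requires $Z\ge cN$, which has probability at most $C(1+Nt)/N^2\le C/N$. On that event $|Y(n_t)-Nt|\le CN$. Hence
\begin{align}
\av{[Y(n_t)-Nt]^2}&\le C(1+Nt),
\label{eq:second}\\
\av{Y(n_t)}&\ge Nt-C,
\label{eq:first}
\end{align}
where the second line follows by averaging $\mathsf LY$.

By Eq.~\eqref{eq:second}, the charge transferred at $t_1$ is $Q+\delta_1N+O(\sqrt N)>Q$. By continuity it equals $Q$ at some earlier time $t$, which we now fix. Then $\av{n_t}=n_++O(1)$. Since $Y(n)\le C(n-n_-)$, Eq.~\eqref{eq:first} gives $Nt\le CQ$. Equation~\eqref{eq:second} then gives $\operatorname{Var}n_t\le CQ$. Expanding about $n_+$ yields
\[
\av{\phi(n_t)}=\phi(n_+)+O(1),\quad
\av{Y(n_t)}=Y(n_+)+O(1).
\]
An integer variable of variance $v$ has entropy at most $\frac12\ln[2\pi\ee(v+\frac1{12})]$ \cite{Cover2006}, so $0\le S_t\le\frac12\ln Q+C$. Equations~\eqref{eq:SigmaBD}, \eqref{eq:second}, and \eqref{eq:first} now imply
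\begin{equation}
\begin{gathered}
-C\le\Sigma-\phi(n_+)\le\tfrac12\ln Q+C,\\
-C\sqrt Q\le Nt-Y(n_+)\le C .
\end{gathered}
\label{eq:estimates}
\end{equation}

Note that $2b_n=(N+1)\kappa(m_n)$ with $m_n=(n+1)/(N+1)$. For constant $f_n=f$, Eq.~\eqref{eq:estimates} gives Eq.~\eqref{eq:plateau}, because the integral of $1/\kappa$ over the centered interval of length $\delta$ is $\arcsin\delta$. In general it gives
\begin{equation}
\Loss\le\sum_{n=n_-}^{n_+-1}\left[f_n+\frac{h}{\kappa(m_n)\sinh(f_n/2)}\right]+\tfrac12\ln Q+C .
\end{equation}
For $f_n=f_*(m_n)$ the sum is $\Loss_0(Q)+O(1)$. This proves the upper bound in Eq.~\eqref{eq:price}, and it also justifies the estimate for the Curie-Weiss profile.

\textit{Appendix B: Lower bound for all static batteries.---}
We extend Eq.~\eqref{eq:edge} from $p$ to any positive measure $G$ on $\Omega$, with mass $|G|$. The current $J_e=G_xk_{x\to y}-G_yk_{y\to x}$ is linear in $G$. Assign a multiplier $\mu_e=\mu_n$ to every edge from level $n$ to level $n+1$. We call the multipliers admissible if $2d\le f_{\mu_n}\le a-2d$ for a fixed $d>0$, and if
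\begin{equation}
K[G]\equiv\sum_e\gamma_e\psi(\mu_e)\le Nh|G|
\label{eq:K}
\end{equation}
for every nonnegative $G$. Let $j_n=\Pr(n_t>n)-\Pr(n_0>n)$ be the net flux across level $n$. We show that every static battery with $Q>0$ satisfies
\begin{equation}
\Rex\equiv\Loss-\sum_n\mu_nj_n\ge
\max\bigl\{\tfrac12\ln Q-C,\ c\min(Q,1)\bigr\}.
\label{eq:lemma}
\end{equation}

\emph{(i) Decomposition.} Define
\begin{align}
R[G]&=\sum_eJ_e(f_e-\mu_e)+Nh|G|\nonumber\\
&=\sum_e\gamma_er_e+\bigl(Nh|G|-K[G]\bigr),
\label{eq:R}
\end{align}
where $r_e=\psi(\mu_e)-(\mu_e-f_e)\sinh(f_e/2)\ge0$. Both terms in the second line are nonnegative. Since $\Rex=\int_0^tR[p_s]\,\dd s$, the excess $\Rex$ is nondecreasing in $t$.

From now on, all edge quantities refer to $G=\int_0^tp_s\,\dd s$. Put
\[
\rho=R[G],\qquad \tau=Nht,\qquad \ell_x=\ln(G_x/\pi_x).
\]
The product $J_ef_e$ has the jointly convex form $(v-w)\ln(v/w)$ in the one-way fluxes. Thus $R$ is convex and homogeneous, and $\Rex\ge\rho$.

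Because the rates are constant, $J_e$ is the time-integrated current. The continuity equation then gives $\sum_eJ_ef_e=aQ-\av\ell_{p_t}+\av\ell_\pi$. Comparing with $\Sigma=aQ-\av{\ln(p_t/\pi)}_{p_t}$, we find
\begin{equation}
\Rex=\rho-\av\ell_\pi+\av{\ln(G/p_t)}_{p_t}.
\label{eq:identity}
\end{equation}
This identity has the structure of a mismatch-cost decomposition \cite{Kolchinsky2017}; related bounds for repeated maps appear in Refs.~\cite{Ouldridge2022,Schaefer2026}. We need to estimate its last two terms independently of the number of states.

\emph{(ii) Regular edges.} Call an edge regular if $d\le f_e\le a-d$, and irregular otherwise. A regular edge has $\ell_y-\ell_x\ge d$ and $J_e\ge c\gamma_e$. On irregular edges, $f_e$ is at least $d$ away from the unique zero of $r_e$. Moreover, $r_e/\cosh(f_e/2)$ diverges as $|f_e|\to\infty$. By compactness, $r_e\ge c\cosh(f_e/2)$ there, so
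\begin{equation}
\sum_{\rm irregular}\gamma_e\cosh(f_e/2)\le C\rho .
\label{eq:irregular}
\end{equation}
The mean number of jumps is $\Nj=\sum_e\gamma_e\cosh(f_e/2)$. Using Eq.~\eqref{eq:K} for the regular edges, we obtain
\begin{equation}
Q\le\Nj\le C(\tau+\rho).
\label{eq:jumps}
\end{equation}

\emph{(iii) Final state.} We rescale time, as in the derivation of the kinetic uncertainty relation \cite{DiTerlizzi2019}. Multiplying all rates by $1-\theta$ changes the final state to $p_{(1-\theta)t}$. The divergence of the original path measure from the rescaled one is $\Nj[-\ln(1-\theta)-\theta]$. Data processing gives $D(p_t\Vert p_{(1-\theta)t})\le\Nj\theta^2$ for $0\le\theta\le\frac12$.

Now $G\ge t\int_0^{\theta_0}p_{(1-\theta)t}\,\dd\theta$. Concavity of the logarithm gives $\av{\ln(G/p_t)}_{p_t}\ge\ln(\theta_0t)-\Nj\theta_0^2$. Choosing $\theta_0=\frac12(1+\Nj)^{-1/2}$ yields
\begin{equation}
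\av{\ln(G/p_t)}_{p_t}\ge\ln t-\tfrac12\ln(1+\Nj)-1 .
\label{eq:final}
\end{equation}

\emph{(iv) Initial state.} For any threshold $L$, the net flux out of the set $\{\ell<L\}$ is $\pi(\ell<L)-p_t(\ell<L)\le1$. Each regular edge crossing the threshold contributes at least $c\gamma_e$ to this flux. The irregular edges contribute at least $-C\rho$ in total. The regular crossing edges therefore have $\sum\gamma_e\le C(1+\rho)$.

For integer $i$, let $V_i=\{x:id\le\ell_x<(i+1)d\}$. A regular edge touching $V_i$ crosses $id$ or $(i+1)d$. Together with Eq.~\eqref{eq:irregular}, this bounds $\sum\gamma_e$ over all edges touching $V_i$ by $C(1+\rho)$. Applying Eq.~\eqref{eq:K} to $G$ restricted to the complement of $V_i$ gives
\begin{align}
Nh\,G(V_i)&\le\bigl(\tau-K[G]\bigr)+\sum_{e\text{ touching }V_i}\gamma_e\psi(\mu_e)\nonumber\\
&\le C(1+\rho).
\end{align}
Hence $\pi(V_i)\le\Lambda\ee^{-id}$, with $\Lambda=C(1+\rho)/(Nh)$. Summing over $i$ gives $\pi(\ell\ge\ln\Lambda+z)\le C\ee^{-z}$ for $z\ge0$. It follows that
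\begin{equation}
\av\ell_\pi\le\ln\frac{1+\rho}{Nh}+C .
\label{eq:initial}
\end{equation}

\emph{(v) Logarithmic bound.} Suppose $\tau\ge1$. Equation~\eqref{eq:jumps} gives $1+\Nj\le C\tau(1+\rho)$ and $Q\le C\tau(1+\rho)$. Inserting Eqs.~\eqref{eq:final} and \eqref{eq:initial} into Eq.~\eqref{eq:identity}, we find
\begin{align}
\Rex&\ge\tfrac12\ln\tau+\rho-\tfrac32\ln(1+\rho)-C\nonumber\\
&\ge\tfrac12\ln Q+\rho-2\ln(1+\rho)-C .
\end{align}
The terms in $\rho$ are bounded below, which proves the first bound in Eq.~\eqref{eq:lemma}. If $\tau<1$, Eq.~\eqref{eq:jumps} gives $\Rex\ge\rho\ge Q/C-1$, which implies the same bound.

\emph{(vi) Short charging times.} We claim that $\rho\ge c\tau$ whenever $\tau\le\tau_0$, for a small constant $\tau_0$. We may assume $\rho\le\tau$, so that $\Nj\le C\tau$. The probability of any jump is at most $\Nj$, and therefore $\Vert G-t\pi\Vert_1\le2\Nj t$.

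On $V=\{x:|\ell_x-\ln t|\ge d/2\}$ we have $|G_x-t\pi_x|\ge cG_x$. Thus $G(V)\le C\tau t$. Every regular edge touches $V$, so multiplying $G$ by $4$ on $V$ at least doubles its $\gamma_e$. Equation~\eqref{eq:K} for this modified measure gives
\[
2\sum_{\rm regular}\gamma_e\psi(\mu_e)\le\tau+C\tau^2 .
\]
By Eqs.~\eqref{eq:R} and \eqref{eq:irregular}, the left side is at least $2\tau-C\rho$. This proves the claim. Since $\Rex$ is nondecreasing in time, $\Rex\ge c\min(\tau,1)$ for all $\tau$. Combining this with $Q\le C(\tau+\Rex)$ completes the proof of Eq.~\eqref{eq:lemma}.

\emph{(vii) Choice of multipliers.} Take any $\bar\mu\ge\mu_*(\frac12)$ with $f_{\bar\mu}<a$. Define $\hat\mu_n>0$ by $2b_n\psi(\hat\mu_n)=Nh$, and set $\mu_n=\min(\bar\mu,\hat\mu_n)$. Let $G^{(n)}$ be the mass of a nonnegative measure on level $n$. A configuration on level $n$ has at most $N-n$ upper neighbors, and one on level $n+1$ has at most $n+1$ lower neighbors. For the edges between these levels, the Cauchy-Schwarz inequality gives
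\[
\sum_e\gamma_e\le2b_n\sqrt{G^{(n)}G^{(n+1)}}\le b_n\bigl(G^{(n)}+G^{(n+1)}\bigr).
\]
This implies Eq.~\eqref{eq:K}. Also $\psi(\hat\mu_n)\ge h/2$, so the multipliers are admissible.

Since $j_n\le1$ and $\sum_nj_n=Q$, we have $\sum_n\mu_nj_n\ge\bar\mu Q-\sum_n(\bar\mu-\mu_n)$. Wherever $\hat\mu_n$ or $\mu_*(m_n)$ lies below $\bar\mu$, they differ by $O(1/N)$. The last sum is therefore $B(\bar\mu)+O(1)$, where
\[
B(\bar\mu)=N\int_0^1\max\{\bar\mu-\mu_*(m),0\}\,\dd m .
\]
Equation~\eqref{eq:lemma} now gives, for every $Q>0$,
\begin{equation}
\Loss\ge\bar\mu Q-B(\bar\mu)+\tfrac12\ln Q-C .
\label{eq:dual}
\end{equation}
For $\bar\mu=\mu_*[(1+Q/N)/2]$, the first two terms equal $\Loss_0(Q)$. This proves the lower bound in Eq.~\eqref{eq:price}.

The constant choice $\mu_n=\mu_*(\frac12)$ is also admissible, because $\psi[\mu_*(\frac12)]=h$ and $\sum_e\gamma_e\le N|G|$. It gives
\begin{equation}
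\Loss\ge\mu_*(\tfrac12)\,Q+c\min(Q,1).
\label{eq:smallQ}
\end{equation}

\textit{Appendix C: Finite-size power and efficiency.---}
For $0\le\nu<1$, let $\Gamma_N(\nu)$ be the supremum of $(\As-\nu W)/(Nt)$ over static $N$-cell batteries and charging times. Put $\mu=(1-\nu)a$ and $f=f_\mu$, so that $0<f<a$. We show that
\begin{equation}
\Gamma_N(\nu)=\psi(\mu)\bigl\{1-[1+o(1)]\,\varepsilon_N(f)\bigr\},
\label{eq:Gamma}
\end{equation}
uniformly for $\nu$ in compact subsets of $[0,1)$.

Fix $\zeta>0$ and put $\varepsilon=\zeta\varepsilon_N(f)$. We evaluate $\Loss$, $\mu_*$, and $B$ with the auxiliary housekeeping power $h'=\psi(\mu)(1-\varepsilon)$. Then
\begin{equation}
\As-\nu W-Nh't=\mu Q-\Loss ,
\end{equation}
so $\Gamma_N>h'$ if and only if some battery has $\Loss<\mu Q$. Expanding $\kappa\,\psi(\mu_*)=h'$ with $\psi/\psi'=2\tanh(f/2)$ gives
\[
\mu-\mu_*(\tfrac12+u)=2\tanh(f/2)\,(\varepsilon-2u^2)+O(\varepsilon^2+u^4).
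\]
The function $\mu Q-\Loss_0(Q)$ is therefore largest at $Q_*=[1+o(1)]N\sqrt{2\varepsilon}$. Its maximum is
\begin{align}
B(\mu)&=[1+o(1)]\,\tfrac{4\sqrt2}{3}\tanh(f/2)\,N\varepsilon^{3/2}\nonumber\\
&=\bigl[\tfrac13\zeta^{3/2}+o(1)\bigr]\ln N .
\label{eq:B}
\end{align}

Suppose $\zeta>1$. Since $\frac12\ln Q_*=[\frac13+o(1)]\ln N$, Eq.~\eqref{eq:price} provides a battery with $\Loss<\mu Q_*$ for large $N$. As $Q_*\ll N^{4/5}$, it can be taken of the form~\eqref{eq:CW}. Hence $\Gamma_N>h'$.

Suppose $\zeta<1$, and let $g=\mu-\mu_*(\frac12)=O(\varepsilon)$. Static charging has $Q\ge0$ because $aQ\ge\As$, and the case $Q=0$ is trivial. For $0<Q\le c/g$ and large $N$, Eq.~\eqref{eq:smallQ} gives $\Loss\ge\mu Q$. For $Q>c/g$, we have $\frac12\ln Q\ge[\frac13-o(1)]\ln N$. Equations~\eqref{eq:dual} and \eqref{eq:B} with $\bar\mu=\mu$ then again give $\Loss\ge\mu Q$. Hence $\Gamma_N\le h'$. Letting $\zeta\to1$ from both sides proves Eq.~\eqref{eq:Gamma}.

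Setting $\nu=0$ gives Eq.~\eqref{eq:PN}. For the efficiency we return to the physical $h$. Some battery has $\eta>\nu$ if and only if $\Gamma_N(\nu)>\nu h$. Put $\nu=\eta_\infty-\Delta$ with $\Delta=O(\varepsilon_N)$. Equations~\eqref{eq:etainf} and \eqref{eq:Gamma} give
\begin{align}
\Gamma_N(\nu)-\nu h={}&\Delta\,[h+a\sinh(f_\eta/2)]\nonumber\\
&-\eta_\infty h\,\varepsilon_N(f_\eta)+o(\varepsilon_N).
\end{align}
The value of $\Delta$ at which this expression changes sign yields Eq.~\eqref{eq:etaN}.

\end{document}
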